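\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\VN}{V\~u~Ng\d{o}c}

\title{Pendulum dynamics and the focus-focus invariant of spin-oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pelayo and \VN{} that the coupled spin-oscillator is semitoric, has one focus-focus point, and has a Taylor series invariant with linear part $\frac{\pi}{2}X+5\ln 2\,Y$. Both coefficients are read off a single family of periodic orbits, along which the system is a rotating pendulum. The number $5\ln 2$ comes from the period $\ln(32/\delta)+o(1)$ of the pendulum at energy $\delta$ above its separatrix. We also make explicit how the coefficient $\frac\pi2$ depends on a choice of orientation.
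\end{abstract}

\section{Introduction}

The coupled spin-oscillator, or classical Jaynes--Cummings model, describes a spin which exchanges energy with a harmonic oscillator. Its phase space is $M=S^2\times\R^2$. We write $(x,y,z)$ for a point of the unit sphere, $\theta$ for its longitude, and $(u,v)$ for a point of the plane. The symplectic form\footnote{The two factors are oriented so that $J$ turns them in the same direction, as is needed for $J$ and $H$ to commute.} and the map $F=(J,H)\colon M\to\R^2$ are
\[
\omega=\dd z\wedge\dd\theta+\dd u\wedge\dd v,\qquad
J=\frac{u^2+v^2}{2}+z,\qquad H=\frac{ux+vy}{2}.
\]

\subsection*{Semitoric systems and their invariants}

Two Poisson commuting functions $J,H$ on a connected symplectic $4$-manifold, independent almost everywhere, form a \emph{semitoric system} if $J$ is proper and generates an effective circle action, and all singularities of $(J,H)$ are non-degenerate without hyperbolic blocks. Pelayo and \VN{} classified these systems, under a genericity assumption, by five invariants \cite{PV09,PV11}. One of the five attaches to each focus-focus point a formal series $(S)^\infty$, due to \VN{} \cite{VN03}. The return times of the flows are singular at a focus-focus fiber, and $(S)^\infty$ records what is left of them after a complex logarithm is subtracted.

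\subsection*{The focus-focus singularity of the spin-oscillator}

Our purpose is to reprove the following result.

\begin{theorem}[{Pelayo--\VN{} \cite[Theorem 1.1]{PV12}}]\label{main}
The system $(M,\omega,F)$ is semitoric, and $m=(0,0,1,0,0)$ is its only focus-focus point. The Taylor series invariant at $m$ satisfies
\[
(S(X,Y))^\infty=\frac{\pi}{2}\,X+5\ln 2\;Y+\OO(X,Y)^2 .
\]
\end{theorem}

The coefficient of $X$ depends on conventions. The value above refers to the definition in \cite{VN03}, with the circle action oriented as in the explicit chart of \cite{PV12}. We treat both orientations at once, and compare conventions in Remark~\ref{conv}.

The proof in \cite{PV12} takes place on the singular fiber. It uses a limit theorem from the semiclassical paper \cite{VN00}, explicit linear normal coordinates, a parametrization of the pinched torus, and regularized integrals along a homoclinic orbit. Babelon and Dou\c{c}ot \cite{BD} also work on the singular fiber, using soliton solutions, and allow several spins. Alonso, Dullin and Hohloch \cite{ADH} expand elliptic integrals and a Birkhoff normal form in two variables, which gives higher order terms as well.

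Here we approach the critical value along the ray $H=0$, $J>1$. Over this ray the flow of $H$ is that of a rotating pendulum. Its orbits close after one turn, which gives the first coefficient without any integration, and their period gives the second. Normal coordinates are never computed, since a comparison of eigenvalues supplies all that we need from them. The only results we quote are those which enter the definitions of non-degeneracy and of $(S)^\infty$.

Several ingredients have appeared before. The pendulum equation for this model is classical in quantum optics \cite{JC,BP}. The expansion of the period is Legendre's expansion of the complete elliptic integral of the first kind, and its constant $32$ occurs in Dullin's invariants of the spherical pendulum \cite{Du}. Closest to our argument is the observation in \cite[Section 6]{ADH} that the spin-oscillator is superintegrable on $H=0$, which is made there after the invariant has been computed. Our contribution is to use the closed orbits on this level to compute the invariant.

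\section{Singularity theory for the spin-oscillator}

Hamiltonian vector fields are defined by $\omega(\X_f,\cdot)=-\dd f$.

\subsection{Definition of the Taylor series invariant}\label{def}

Let $m$ be a focus-focus point of a semitoric system $F=(J,H)$, and suppose that it is the only singular point in its fiber. The fibers of $F$ are compact and connected \cite{VN07}. Eliasson's theorem \cite{El,VW} provides coordinates centered at $m$, with $\omega=\dd\xi_1\wedge\dd x_1+\dd\xi_2\wedge\dd x_2$, and a local diffeomorphism $g\colon(\R^2,F(m))\to(\R^2,0)$, such that $(H_1,H_2):=g\circ F$ is given near $m$ by
\[
q_1=x_1\xi_2-x_2\xi_1,\qquad q_2=x_1\xi_1+x_2\xi_2 .
\]
The flow of $s_1\X_{q_1}+s_2\X_{q_2}$ multiplies $x_1+\ii x_2$ by $e^{(s_2+\ii s_1)t}$. Since $J$ generates an effective circle action, it follows that
\[
H_1=\epsilon\,(J-J(m)),\qquad \epsilon=\pm1 .
\]
We call $\epsilon$ the \emph{orientation} of the chart. It is reversed by changing the signs of $x_1$ and $\xi_1$.

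For small $c=(c_1,c_2)\neq0$, take any point $A$ of the torus $(H_1,H_2)=c$. Follow the flow of $H_2$ from $A$ until the first time $\tau_2(c)>0$ at which it meets the circle orbit of $A$. Then follow the flow of $H_1$ for the time $\tau_1(c)\in\R/2\pi\Z$ needed to reach $A$. These times do not depend on $A$. By \cite[Proposition 3.1]{VN03}, where the indices $1$ and $2$ are interchanged, the functions
\begin{equation}\label{sigma}
\sigma_1(c)=\tau_1(c)-\arg(c_2+\ii c_1),\qquad \sigma_2(c)=\tau_2(c)+\ln|c|
\end{equation}
extend smoothly to $c=0$, and $\sigma_1\dd c_1+\sigma_2\dd c_2$ is closed. Lift $\sigma_1$ to $\R$ so that $\sigma_1(0)\in[0,2\pi)$, and let $S$ be the primitive of this form with $S(0)=0$. The \emph{Taylor series invariant} $(S)^\infty$ is the Taylor series of $S$ at $0$, in the variables $X=c_1$, $Y=c_2$. Its linear part is therefore $\sigma_1(0)X+\sigma_2(0)Y$.

\subsection{The singular points}

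We return to the spin-oscillator, and put
\[
w=x+\ii y,\qquad a=u+\ii v,\qquad K=2H=\operatorname{Re}(\bar a w).
\]
Hamilton's equations for $J$ and $K$ are
\begin{align}
\X_J:&\qquad \dot w=\ii w, &\dot z&=0, &\dot a&=\ii a,\label{XJ}\\
\X_K:&\qquad \dot w=-\ii za, &\dot z&=\operatorname{Im}(\bar a w), &\dot a&=\ii w.\label{XK}
\end{align}

We use the usual description of non-degenerate points \cite[Section 1.8]{BF}. A point of rank $0$ is non-degenerate if the linearizations of $\X_J$ and $\X_K$ are independent and some combination of them has four distinct eigenvalues. It is elliptic-elliptic if these are imaginary, and focus-focus if they are neither real nor imaginary. A point where $\dd J\ne0$ and $\dd K=\mu\,\dd J$ is non-degenerate and transversally elliptic if the Hessian of $K-\mu J$ is definite on $\ker\dd J/\R\X_J$.

\begin{prop}\label{semitoric}
The spin-oscillator is semitoric. Its only focus-focus point is $m$, and the fiber $F^{-1}(1,0)$ through $m$ contains no other singular point.
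\end{prop}

\begin{proof}
The flow of $J$ multiplies $w$ and $a$ by $e^{\ii t}$. This is an effective circle action which preserves $K$, so $\{J,H\}=0$. The function $J$ is proper because $J\ge|a|^2/2-1$.

\emph{Rank $0$.} The field $\X_J$ vanishes only at the two poles $w=a=0$, $z=\pm1$, and $\X_K$ vanishes there too. In the local coordinates $(w,a)\in\C^2$, the linearization of $\alpha\X_J+\beta\X_K$ is
\[
\begin{pmatrix}\ii\alpha&-\ii z\beta\\ \ii\beta&\ii\alpha\end{pmatrix},
\]
which is zero only for $\alpha=\beta=0$. As an operator on $\R^4$ it has the eigenvalues
\begin{equation}\label{eig}
\pm\beta\pm\ii\alpha\quad\text{if } z=1,\qquad\qquad \pm\ii(\alpha\pm\beta)\quad\text{if } z=-1 .
\end{equation}
Taking $(\alpha,\beta)=(2,1)$ shows that $m$ is focus-focus and that the other pole, where $J=-1$, is elliptic-elliptic.

\emph{Rank $1$.} At any other singular point $p$ we have $\X_K=\mu\X_J$ for some $\mu\in\R$. Hence $w=\mu a$ and $(z+\mu^2)a=0$. As $p$ is not a pole, $a\neq0$ and $z=-\mu^2$. As $(w,z)\ne(0,0)$, we get $\mu\neq0$ and $w\neq0$. In particular $K(p)=\mu|a|^2\neq0$, so $p\notin F^{-1}(1,0)$. Also, all singular points lie in the null set $\operatorname{Im}(\bar aw)=0$, so $J$ and $H$ are independent almost everywhere.

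With this $\mu$ fixed, the relation $|w|^2+z^2=1$ gives the following identity on $M$:\footnote{Up to normalization, this is the formula for the determinant of the Lax matrix; see \cite[Section 2]{BD}.}
\[
1+\mu^4-2\mu\,(K-\mu J)=(x-\mu u)^2+(y-\mu v)^2+(z+\mu^2)^2 .
\]
The three functions being squared vanish on the circle orbit of $p$. Their differentials at $p$ are independent, because $\mu\ne0$ and $w\neq0$. So the Hessian of $K-\mu J$ at $p$ is semidefinite with kernel exactly $\R\X_J$, and $p$ is transversally elliptic.
\end{proof}

\subsection{Computation of the linear terms}

By Proposition~\ref{semitoric}, the construction of Section~\ref{def} applies at $m$.

\begin{theorem}\label{linear}
In every Eliasson chart at $m$ of orientation $\epsilon$,
\[
\sigma_1(0)\equiv-\epsilon\,\frac{\pi}{2}\pmod{2\pi},\qquad \sigma_2(0)=5\ln2 .
\]
\end{theorem}

We prove this in three stages, by evaluating \eqref{sigma} on the tori $\Lambda_\delta=\{J=1+\delta,\ K=0\}$ and letting $\delta\to0^+$.

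\subsection*{Stage 1 --- Comparison of eigenvalues}

Since $H_2$ is a smooth function of $(J,K)$, we have
\begin{equation}\label{H2}
\X_{H_2}=\alpha\X_J+\beta\X_K,\qquad \alpha=\frac{\partial H_2}{\partial J},\quad \beta=\frac{\partial H_2}{\partial K},
\end{equation}
and $\alpha,\beta$ are constant on each fiber. Near $m$ we have $H_2=q_2$, so the linearization of $\X_{H_2}$ at $m$ has eigenvalues $\pm1$. By \eqref{eig}, this forces $\alpha=0$ and $|\beta|=1$ at $(J,K)=(1,0)$. Taylor's formula then gives, on $\Lambda_\delta$,
\begin{equation}\label{est}
\alpha=\OO(\delta),\qquad |\beta|=1+\OO(\delta),\qquad c_1=\epsilon\delta,\qquad c_2=\OO(\delta^2).
\end{equation}

\subsection*{Stage 2 --- The pendulum}

Let $\varphi(t)$ solve $\ddot\varphi=\sin\varphi$ with $\varphi(0)=0$ and $\dot\varphi(0)=\sqrt{2\delta}$. Substitution in \eqref{XK} shows that
\[
\gamma(t):\qquad w=\sin\varphi,\qquad z=\cos\varphi,\qquad a=\ii\dot\varphi
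\]
is a trajectory of $\X_K$. Along it $K=0$ and $J=\frac12\dot\varphi^2+\cos\varphi=1+\delta$. Thus $\gamma$ lies in $\Lambda_\delta$, and $\dot\varphi^2=2\delta+4\sin^2(\varphi/2)$ never vanishes. So $\varphi$ is increasing and $\gamma$ is periodic, with period
\[
T=\int_0^{2\pi}\frac{\dd\varphi}{\sqrt{2\delta+4\sin^2(\varphi/2)}}
=2\int_0^{\pi/2}\frac{\dd\psi}{\sqrt{\delta/2+\sin^2\psi}} .
\]
Write the last numerator as $\cos\psi+(1-\cos\psi)$. The first part integrates exactly, and monotone convergence applies to the second. This gives
\begin{equation}\label{period}
T=2\operatorname{arsinh}\sqrt{\frac2\delta}+2\int_0^{\pi/2}\tan\frac\psi2\,\dd\psi+o(1)
=\ln\frac8\delta+\ln4+o(1)=\ln\frac{32}{\delta}+o(1).
\end{equation}

\subsection*{Stage 3 --- The return times}

Take $A=\gamma(0)$. The circle action preserves $z$, so the circle orbit of $A$ lies in $\{z=1\}$. The curve $\gamma$ meets this set only at the times $t\in T\Z$, and at these times it is at $A$ itself. By \eqref{H2}, the time $t$ flow of $H_2$ sends $A$ to the point $\gamma(\beta t)$ rotated through the angle $\alpha t$. Therefore
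\[
\tau_2=T/|\beta|,\qquad \tau_1\equiv-\epsilon\,\alpha\,\tau_2 \pmod{2\pi}.
\]
By \eqref{est} and \eqref{period}, and since $\delta\ln\delta\to0$,
\[
\tau_1\to0,\qquad \tau_2=\ln\frac{32}{\delta}+o(1),\qquad c_2+\ii c_1=\ii\epsilon\delta\,(1+\OO(\delta)).
\]
Inserting these in \eqref{sigma} gives $\sigma_1(0)\equiv-\epsilon\pi/2$ and $\sigma_2(0)=\ln32$. This proves Theorem~\ref{linear}.\qed

\medskip
Proposition~\ref{semitoric} and the case $\epsilon=-1$ of Theorem~\ref{linear} together prove Theorem~\ref{main}.

\begin{remark}\label{conv}
The computation in \cite[Section 2.4]{PV12} is carried out in a chart with linear part
\[
(x,y,u,v)=\tfrac1{\sqrt2}\,(x_2-\xi_1,\ x_1+\xi_2,\ \xi_2-x_1,\ x_2+\xi_1).
\]
In it, the quadratic part $\frac12(u^2+v^2-x^2-y^2)$ of $J-1$ equals $-q_1$. That chart therefore has $\epsilon=-1$, although the accompanying text identifies $q_1$ with $J$. For $\epsilon=+1$, Theorem~\ref{linear} gives $3\pi/2$, which agrees with the value $\pi/2$ of \cite{PV12,ADH} only modulo $\pi$.

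One may also regularize $\tau_1$ as $\tau_1+\arg(c_1+\ii c_2)$. This adds $\pi/2$ to $\sigma_1$, and so gives the coefficient $0$ when $\epsilon=+1$. The expression $\tau_1-\arg(c_1+\ii c_2)$, printed in \cite[Section 2.1]{PV12}, has no limit at $0$, which is why we took \eqref{sigma} directly from \cite{VN03}. Such shifts between conventions are discussed in \cite[Section 2.5]{LV}. None of them affects $5\ln 2$.
\end{remark}

\begin{remark}
For $\lambda,\rho>0$, consider $\omega=\lambda\,\dd z\wedge\dd\theta+\rho\,\dd u\wedge\dd v$ and $J=\rho|a|^2/2+\lambda z$, with the same $H$. In the variable $\sqrt{\rho/\lambda}\,a$, this is the system above with $\omega$ and $J$ multiplied by $\lambda$, and $H$ by a positive constant. The scaling multiplies $c$ by $\lambda$ and leaves $\tau_1,\tau_2$ unchanged. So Theorem~\ref{main} holds with $5\ln2+\ln\lambda$ in place of $5\ln2$, as found in \cite{ADH}.
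\end{remark}

\end{document}
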